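\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exmp}[subsection]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ii}{\mathrm{i}}

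\begin{document}

\title[Growth and Non-Rigidity for $2$-Arrangements]
{Growth and Non-Rigidity of Homotopy Types\\ of $2$-Arrangements in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{arrangement, line configuration, link, rigid isotopy, cohomology ring}

\begin{abstract}
We show that the complements of arrangements of $n$ transverse planes in $\R^4$ have $n^{3n}e^{O(n)}$ homotopy types, and that at least $n^{(1-o(1))n}$ of these can share one cohomology ring. The correspondence between homotopy types and rigid isotopy types modulo mirror images, found by Matei and Suciu for $n\le 6$, is shown to fail for every $n\ge 16$. For large $n$, not even a diagram of the link determines the rigid isotopy type. This confirms a prediction of J.~Viro and O.~Viro, and answers a question of Crapo and Penne.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

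In \cite{MS1}, Matei and Suciu began the homotopy classification of complements of $2$-arrangements in $\R^4$. Such an {\em arrangement} is a finite set $\A$ of pairwise transverse $2$-dimensional linear subspaces. It has a complement $X(\A)=\R^4\setminus\bigcup_{H\in\A}H$, a link $L(\A)$ of great circles in $\SP^3$, and a configuration of skew lines in $\RP^3$. A {\em rigid isotopy} is a deformation through arrangements. We call two arrangements {\em equivalent} if one is rigidly isotopic to the other or to its mirror image. Equivalent arrangements have diffeomorphic complements.

For arrangements of $n$ planes, let $r(n)$ be the number of rigid isotopy types, $h(n)$ the number of homotopy types of complements, and $c(n)$ the number of isomorphism types of graded rings $H^*(X(\A);\Z)$. Ziegler \cite{Z} discovered that $c(4)>1$. The first theorem of \cite{MS1} is the bound $h(n)\ge p(n-1)-\lfloor\frac{n-1}{2}\rfloor$, where $p$ is the partition function. This bound has order $e^{\Theta(\sqrt n)}$, and we know of no better one in the literature. Later work classified the cohomology rings for $n\le 6$ \cite{MS2}, and gave a combinatorial description of the rigid isotopy types of horizontal arrangements \cite{BG}. Our first result determines all three numbers up to an exponential factor (see \S\ref{sub:count}).

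\begin{thm}\label{thm:growth}
There are constants $a,b>0$ such that, for all $n\ge1$,
\[
a^n n^{3n}\le c(n)\le h(n)\le r(n)\le b^n n^{3n}.
\]
\end{thm}

The upper bound is an application of Warren's theorem \cite{W}. A general theorem of Sauermann \cite{S} implies that labeled arrangements have $n^{(4+o(1))n}$ matrices of linking numbers. The work in Theorem~\ref{thm:growth} consists in sharpening this estimate, and in passing from linking numbers to invariants of the complement, where the meridians are not given.

The second theorem of \cite{MS1} answers a question of Ziegler: for each $n\ge 6$, it provides two homotopy types with the same cohomology ring. In fact, there can be super-exponentially many (see \S\ref{sub:samering}).

\begin{thm}\label{thm:ring}
There is a constant $a>0$ such that, for all large $n$, there are at least $(an/\log n)^n$ arrangements of $n$ planes whose complements have isomorphic cohomology rings and pairwise different homotopy types.
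\end{thm}

By Theorem~\ref{thm:growth}, the logarithm of this bound is optimal up to a factor of $3+o(1)$.

The third theorem of \cite{MS1} says that, for $n\le6$, arrangements with homotopy equivalent complements are equivalent. This does not extend to all $n$, as an explicit pair shows (see \S\ref{sec:sixteen}).

\begin{thm}\label{thm:sixteen}
For every $n\ge16$, there are two inequivalent arrangements of $n$ planes with homotopy equivalent complements.
\end{thm}

One may still hope that the isotopy type of the link determines the arrangement, a point left open in the introduction of \cite{MS1}. J.~Viro and O.~Viro \cite{VV} expected the answer to be negative, even for the link in $\RP^3$. Crapo and Penne asked whether configurations with equivalent skew pseudoline diagrams must be rigidly isotopic; see \cite[\S17, Problem~2]{CP} and \cite[\S2]{BG}. We settle these questions as follows (see \S\ref{sec:links}).

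\begin{thm}\label{thm:links}
There is a constant $\delta>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item\label{it:diagram}
There are two inequivalent arrangements of $n$ planes whose line configurations have isomorphic generic diagrams, and are ambient isotopic in $\RP^3$.
\item\label{it:many}
There are at least $2^{\delta n}$ pairwise inequivalent arrangements of $n$ planes with isotopic links, and hence with diffeomorphic complements.
\end{enumerate}
\end{thm}

We do not know whether the homotopy type determines the equivalence class for $7\le n\le15$, and we do not claim that the multiplicities in Theorems~\ref{thm:ring} and~\ref{thm:links} are the largest possible.

In \S\ref{sec:prelim}, we set up coordinates and define a degree for certain arrangements of six planes. In \S\ref{sec:growth}, we recover linking numbers from the cohomology ring and count them. In \S\ref{sec:ring}, we use local systems to detect the degrees of subarrangements. In \S\ref{sec:sixteen}, we show that the signs of these degrees can escape the homotopy type. In \S\ref{sec:links}, we encode planar configurations in linking matrices.


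\section{Pl\"ucker Vectors, Linking Matrices, and Octahedra}
\label{sec:prelim}

This section fixes notation and introduces the rigid isotopy invariant used in \S\S\ref{sec:ring}--\ref{sec:sixteen}.

\subsection{}
The wedge product is a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(3,3)$ on $\bigwedge^2\R^4$. An oriented plane corresponds to a nonzero null vector, its {\em Pl\"ucker vector}, defined up to a positive factor. Two planes are transverse if and only if $\ip{p_i}{p_j}\ne0$, and then their linking number is $l_{ij}=\sgn\ip{p_i}{p_j}$; see \cite{Z}. We write $-H$ for the plane $H$ with reversed orientation. The {\em triple products} $l_{ij}l_{jk}l_{ki}$ do not depend on orientations, and change sign under a reflection. Since $\GL_4^+(\R)$ is connected, it preserves rigid isotopy types.

Identify $\R^4$ with $\C^2=\{(z,w)\}$. For $\alpha,\beta\in\C$, put
\[
H(\alpha,\beta)=\{z=\alpha w+\beta\bar w\},\qquad H_\infty=\{w=0\},
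\]
oriented by $w$ and by $z$, respectively. In suitable coordinates $(r,s,\alpha,\beta)\in\R^2\times\C^2$, their Pl\"ucker vectors are $(1,|\alpha|^2-|\beta|^2,\alpha,\beta)$ and $(0,1,0,0)$, and the quadratic form is $2rs-2|\alpha|^2+2|\beta|^2$. Thus $H_\infty$ has linking number $+1$ with every $H(\alpha,\beta)$, and the linking number of $H(\alpha,\beta)$ with $H(\alpha',\beta')$ is
\begin{equation}\label{eq:lk}
\sgn\big(|\alpha-\alpha'|-|\beta-\beta'|\big).
\end{equation}
An arrangement is {\em horizontal} if it is rigidly isotopic to one made of planes $H(\alpha,\beta)$ with $\alpha,\beta$ real; see \cite[\S3]{MS1}.

\begin{defn}
Let $\Lambda=(l_{ij})$ be the linking matrix of $n$ labeled, oriented planes. A {\em split} of $\Lambda$ is a partition of the indices into two {\em sides} $Z$ and $Z'$, each with at least two elements, such that the $Z\times Z'$ submatrix has rank one. The matrix is {\em prime} if $n\ge5$ and it has no split. We write $\Sym(\Lambda)$ for the group of permutations $\sigma$ such that $l_{\sigma(i)\sigma(j)}=\e\,\e_i\e_jl_{ij}$ for some signs $\e,\e_1,\dots,\e_n$.
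\end{defn}

Splits are the analogue of modules in graph theory. They are unaffected by changes of orientation and by reflections.

\subsection{}\label{sub:oct}
An arrangement of six planes is {\em octahedral} if it can be ordered and oriented as $(A,A';B,B';C,C')$, so that the three {\em opposite pairs} $AA'$, $BB'$, $CC'$ have linking number $+1$, and all other pairs have linking number $-1$. By inspection, the only splits are those having an opposite pair as a side. So the opposite pairs are intrinsic, and the orientations are unique up to reversing all six. Of the $20$ triple products, $12$ are positive. Hence the mirror image of an octahedral arrangement is not octahedral.

Send the vertices of a fixed oriented octahedral sphere to the six Pl\"ucker vectors, with opposite vertices going to opposite pairs, and extend linearly over the faces. The vertices go to nonzero null vectors, and all other points go to vectors of negative square. The projection
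\[
\pi(r,s,\alpha,\beta)=(r-s,\alpha)\in\R\times\C
\]
has positive definite kernel. Composing with $\pi$, we get a map $\SP^2\to\R^3\setminus\{0\}$. Its degree is the {\em degree} of $(A,A';B,B';C,C')$.

The degree is constant under rigid isotopy. It changes sign when all six orientations are reversed, since the antipodal map of $\SP^2$ has degree $-1$. A different admissible ordering changes it at most by a sign. We call a set of six planes {\em essential} if it is octahedral and has nonzero degree.

\begin{lem}\label{lem:degree}
Let $\B=(A,A';B,B';C,C')$ be octahedral.
\begin{enumerate}
\item\label{it:hor}
If $\B$ is horizontal, then it is not essential.
\item\label{it:sep}
Suppose that, in some real-linear coordinates $(z,w)$, each plane of $\B$, minus the origin, lies in $\{|z|<|w|\}$ or in $\{|z|>|w|\}$, with at least two planes in each region. Then $\B$ is not essential.
\item\label{it:wind}
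Suppose that $\pi$ sends $A$ and $A'$ to opposite rays of $\R\times\{0\}$, and that the closed quadrilateral formed by the $\alpha$-coordinates of $B,C,B',C'$ avoids $0$. Then the degree is, up to sign, the winding number of this quadrilateral about $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:hor}) If all the $\alpha$ are real, the image of the sphere lies in a plane.

(\ref{it:sep}) Apply $(z,w)\mapsto(tz,w)$ to the planes of the first region only, and let $t$ go from $1$ to $0$. They stay transverse to the other planes, and converge to $\{z=0\}$. So the two regions define a split. By symmetry, we may assume that the first region contains just an opposite pair. In the limit these two oriented planes coincide. The map of the sphere avoids $0$ throughout, and the limit map is invariant under a reflection of the sphere. Its degree is therefore $0$.

(\ref{it:wind}) The $\alpha$-coordinate vanishes only at the vertices $A$ and $A'$. So we may slide the other four vertices into $\{0\}\times\C$, which turns the map into the suspension of the quadrilateral.
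\end{proof}

\begin{exmp}\label{ex:model}
By \eqref{eq:lk} and Lemma~\ref{lem:degree}(\ref{it:wind}), the arrangement
\[
\big({-H(0,0)},\,-H_\infty;\ H(5,4),\,H(-5,4);\ H(5\ii,-4),\,H(-5\ii,-4)\big)
\]
is octahedral, of degree $\pm1$.
\end{exmp}


\section{Cohomology Rings and the Number of Homotopy Types}
\label{sec:growth}

Here we prove Theorem~\ref{thm:growth}. We show that a cohomology ring comes from few prime linking matrices, and then that prime linking matrices are plentiful.

\subsection{}
Let $\mu_1,\dots,\mu_n$ be the meridian basis of $H_1(X(\A))=\Z^n$, and $e_1,\dots,e_n$ the dual basis. The ring $H^*(X(\A);\Z)$ is the exterior algebra on the $e_i$ modulo the relations $l_{ij}e_ie_j+l_{jk}e_je_k+l_{ki}e_ke_i=0$; see \cite{Z} and \cite[\S2]{MS1}. The annihilator of these relations in $\bigwedge^2\Z^n$ is
\[
R(\Lambda)=\Big\{\omega_c=\sum_{i<j}(c_i-c_j)\,l_{ij}\,\mu_i\wedge\mu_j\ \Big|\ c\in\Z^n\Big\}.
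\]
An isomorphism between the rings belonging to $\Lambda$ and $\Lambda'$ thus gives an element $\gamma\in\GL_n(\Z)$ with $\gamma R(\Lambda')=R(\Lambda)$.

Put $\lambda_i=\sum_{j\ne i}l_{ij}\mu_j$ and $\rho_i=\mu_i\wedge\lambda_i$, so that $\omega_c=\sum c_i\rho_i$. The subgroup $Q_i=\Z\mu_i+\Z\lambda_i$ is a direct summand of $\Z^n$, and hence equals $\{v\mid v\wedge\rho_i=0\}$.

\begin{lem}\label{lem:ranktwo}
If $\Lambda$ is prime, the elements $\omega\in R(\Lambda)$ with $\omega\wedge\omega=0$ are the integer multiples of $\rho_1,\dots,\rho_n$.
\end{lem}

\begin{proof}
Suppose $\omega_c$ is not such a multiple. Then $c$ takes no value more than $n-2$ times. So there is a set $Z$ with $2\le|Z|\le n-2$ such that $c_s\ne c_x$ for all $s\in Z$, $x\notin Z$: take a level set of $c$ with at least two elements, or any pair if there is none. As $\Lambda$ is prime, after relabeling we have $1,2\in Z$ and $3,4\notin Z$, with $l_{13}l_{24}\ne l_{14}l_{23}$. Exchanging $3$ and $4$ if necessary, we may assume $l_{12}l_{34}=l_{13}l_{24}=-l_{14}l_{23}$. Write $c_{ij}=c_i-c_j$. Since $c_{12}c_{34}-c_{13}c_{24}+c_{14}c_{23}=0$, the Pfaffian of $\omega_c$ on these four indices is
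\[
\pm(c_{12}c_{34}-c_{13}c_{24}-c_{14}c_{23})=\mp2c_{14}c_{23}\ne0.
\]
Hence $\omega_c\wedge\omega_c\ne0$.
\end{proof}

\begin{prop}\label{prop:few}
Let $\Lambda$ be a prime linking matrix of size $n$.
\begin{enumerate}
\item\label{it:fewa}
At most $18^nn!$ prime linking matrices give a cohomology ring isomorphic to that of $\Lambda$.
\item\label{it:fewb}
For each $N\ge1$, the elements of $\GL_n(\Z)$ preserving $R(\Lambda)$ have at most $(18N^2)^n|\Sym(\Lambda)|$ distinct reductions modulo $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda'$ be prime, with $\gamma R(\Lambda')=R(\Lambda)$. By Lemma~\ref{lem:ranktwo}, there are a permutation $\sigma$ and signs $\e_i$ such that $\gamma\rho'_{\sigma(i)}=\e_i\rho_i$. Then $v_i=\gamma\mu_{\sigma(i)}$ lies in $Q_i$, and
\[
\e_i\rho_i=\sum_{j\ne i}l'_{\sigma(i)\sigma(j)}\,v_i\wedge v_j.
\]
The $v_i$ form a basis modulo $3$, and $1\not\equiv-1\pmod 3$. So the matrix $(l'_{\sigma(i)\sigma(j)})$ is determined by the signs $\e_i$ and the classes of the $v_i$ in $Q_i/3Q_i$. There are at most $18^n$ choices for these, which proves (\ref{it:fewa}).

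If $\Lambda'=\Lambda$, each of the $18^n$ matrices arises from at most $|\Sym(\Lambda)|$ permutations $\sigma$. Given $\sigma$, the reduction of $\gamma$ modulo $N$ is determined by the classes of the $v_i$ in $Q_i/NQ_i$. This proves (\ref{it:fewb}).
\end{proof}

\subsection{}\label{sub:warren}
We turn to the upper bound. By Warren's theorem \cite{W}, the complement in $\R^N$ of the zero sets of $m\ge N$ polynomials of degree at most $d$ has at most $(C_0dm/N)^N$ components, where $C_0$ is an absolute constant. Apply this to the $\binom n2$ cubics
\[
\operatorname{Re}(\alpha_i-\alpha_j)\big(|\alpha_i-\alpha_j|^2-|\beta_i-\beta_j|^2\big)
\]
on $(\C^2)^n=\R^{4n}$. We get at most $n^{4n}e^{O(n)}$ components. After a small perturbation, every labeled arrangement is represented by a point in one of them. Allowing for orientations, there are at most $n^{4n}e^{O(n)}$ linking matrices of size $n$.

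The order of the numbers $\operatorname{Re}\alpha_i$ is constant on each component, so the symmetric group permutes the components freely. Dividing by $n!$ gives
\begin{equation}\label{eq:upper}
r(n)\le n^{3n}e^{O(n)}.
\end{equation}

\subsection{}
For the lower bound, we estimate the entropy of a random linking matrix. For related uses of entropy in the study of geometric graphs, see \cite{BB, VCB}. Estimates of the same precision for the number of disk graphs are due to McDiarmid and M\"uller \cite{MM}.

Diagonalizing the form identifies the space of oriented planes with $\SP^2\times\SP^2\subset\R^6$, with $\ip xy=x_+\cdot y_+-x_-\cdot y_-$. Give this space the uniform measure. Let $x,y,x_1,x_2,\dots$ be independent random planes. Let $\Lambda_n$ be the linking matrix of $x_1,\dots,x_n$, and let $q_i$ be the probability that $x$ and $y$ have the same linking number with each of $x_1,\dots,x_i$.

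\begin{lem}\label{lem:q}
For all $i\ge1$, we have $q_i\le10^4\,i^{-4}$.
\end{lem}

\begin{proof}
For fixed $x$ and random $z$, put $F(x)=\mathbb E\big[\sgn\ip xz\,z\big]$. The numbers $u=x_+\cdot z_+$ and $v=x_-\cdot z_-$ are independent and uniform on $[-1,1]$, and $\mathbb E[\sgn(u-v)u]=1/3$. By rotational symmetry, $F(x)=\frac13(x_+,-x_-)$. If $d(x,y)$ is the probability that $\sgn\ip xz\ne\sgn\ip yz$, then
\[
\tfrac13|x-y|=|F(x)-F(y)|\le2\sqrt2\,d(x,y).
\]
So $d(x,y)\ge|x-y|/9$. For random $x,y$, we have $\Pr(|x-y|\le t)\le t^4/16$. Therefore
\[
q_i\le\mathbb E\,e^{-i|x-y|/9}\le\int_0^\infty\frac i9\,e^{-it/9}\,\frac{t^4}{16}\,dt=\frac32\Big(\frac9i\Big)^4.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:prime}
For large $n$, the matrix $\Lambda_n$ is prime with probability at least $1/2$.
\end{lem}

\begin{proof}
The probability that some pair $\{j,i+1\}$ is a side of a split of $\Lambda_{i+1}$ is at most $2iq_{i-1}$. By Lemma~\ref{lem:q}, we can fix $m\ge4$ so that, with probability at least $3/4$, this happens for no $i\ge m$. In that event, deleting the last plane repeatedly shows that every split of $\Lambda_n$, $n\ge m$, restricts to a split of $\Lambda_m$.

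For distinct indices $a,b,c,d\le m$, consider the planes $v$, transverse to these four, such that
\begin{equation}\label{eq:killer}
l_{va}l_{vb}\ne l_{ca}l_{cb}\qquad\text{and}\qquad l_{vc}l_{vd}\ne l_{ac}l_{ad}.
\end{equation}
They form a nonempty open set. Indeed, the line in $\RP^3$ joining generic points of the lines $x_a$ and $x_c$ misses $x_b$ and $x_d$, and small perturbations of it realize all four values of $(l_{va},l_{vc})$. So for large $n$, with probability at least $3/4$, every quadruple $a,b,c,d$ admits a solution of \eqref{eq:killer} among $x_{m+1},\dots,x_n$.

Suppose both events occur. A split of $\Lambda_n$ would have some $a,b\le m$ on one side and some $c,d\le m$ on the other. But a plane satisfying \eqref{eq:killer} can lie on neither side.
\end{proof}

\subsection{}\label{sub:count}
We can now complete the count.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\mathrm H$ denote Shannon entropy, and let $Y_i=(l_{1,i+1},\dots,l_{i,i+1})$. A distribution $(p_s)$ has entropy at least $-\log\sum p_s^2$. With Jensen's inequality, this gives $\mathrm H(Y_i\mid x_1,\dots,x_i)\ge-\log q_i$. By the chain rule and Lemma~\ref{lem:q},
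\[
\mathrm H(\Lambda_n)=\sum_{i=1}^{n-1}\mathrm H(Y_i\mid\Lambda_i)\ge\sum_{i=1}^{n-1}\mathrm H(Y_i\mid x_1,\dots,x_i)\ge4n\log n-O(n).
\]
Let $P_n$ be the number of prime linking matrices of size $n$, and $p\ge1/2$ the probability that $\Lambda_n$ is prime. By \S\ref{sub:warren},
\[
\mathrm H(\Lambda_n)\le\log2+p\log P_n+(1-p)\big(4n\log n+O(n)\big).
\]
Hence $\log P_n\ge4n\log n-O(n)$. By Proposition~\ref{prop:few}(\ref{it:fewa}), $c(n)\ge P_n/(18^nn!)\ge n^{3n}e^{-O(n)}$. With \eqref{eq:upper}, this proves the theorem for large $n$. The remaining values of $n$ are absorbed into the constants.
\end{proof}


\section{Arrangements with a Common Cohomology Ring}
\label{sec:ring}

In this section we prove Theorem~\ref{thm:ring}. We build a large family with one linking matrix, whose members differ in the positions of their essential subarrangements.

\subsection{}
We need three known facts about Mazurovski\u{\i}'s arrangements $\KK$ and $\LL$ of six planes. Here $\Delta$ is the multivariable Alexander polynomial of the link.
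\begin{itemize}
\item The arrangement $\KK$ is horizontal. Its negative linking numbers are $l_{13}$, $l_{14}$, $l_{23}$, $l_{24}$. Up to rigid isotopy, $\KK$ and $\LL$ are the only arrangements with these linking numbers (\cite{M}; see also \cite[\S\S8--9]{MS1} and \cite[Theorem~6.8]{MS2}).
\item Up to a unit, $\Delta_\KK$ is a product of binomials $t_1^{\pm1}\cdots t_6^{\pm1}-1$ (\cite[\S\S7--8]{MS1}).
\item The polynomial $\Delta_\LL$ vanishes at exactly $31$ points of $\{\pm1\}^6$ (\cite[\S8]{MS1}).
\end{itemize}
Reversing planes $5$ and $6$ shows that $\KK$ is octahedral. By Lemma~\ref{lem:degree}(\ref{it:hor}) and Example~\ref{ex:model}, an octahedral arrangement is rigidly isotopic to $\LL$ if it is essential, and to $\KK$ otherwise.

Let $\B$ be an arrangement of six planes, and $\F$ a field. Call a character $\chi\colon H_1(X(\B))\to\F^*$ {\em generic} if its values $t_i$ on the meridians satisfy $t_1^{\pm1}\cdots t_6^{\pm1}\ne1$ for all choices of signs.

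\begin{lem}\label{lem:field}
There is a finite field $\F$ with the following property. Let $\B$ be an octahedral subarrangement of an arrangement $\A$. Then $\B$ is essential if and only if $H_1(X(\A);\F_\chi)\ne0$ for some $\chi$ pulled back from a generic character of $H_1(X(\B))$.
\end{lem}

\begin{proof}
Such a $\chi$ takes a value $t_1^{\pm1}\cdots t_6^{\pm1}\ne1$ on each component of $L(\A\setminus\B)$. So a tubular neighborhood of that component, and its boundary, are acyclic with coefficients in $\F_\chi$. By Mayer--Vietoris, $H_1(X(\A);\F_\chi)\cong H_1(X(\B);\F_\chi)$. The first elementary ideal of the link is the product of $(\Delta_\B)$ and the augmentation ideal, and $\chi\ne1$. Thus this group is nonzero exactly when $\Delta_\B(\chi)=0$. For $\KK$, that never happens.

The zero set of $\Delta_\LL$ in $(\C^*)^6$ is a nonempty hypersurface. It contains none of the irreducible hypersurfaces $t_1^{\pm1}\cdots t_6^{\pm1}=1$, since each of them has $32$ points in $\{\pm1\}^6$. So it has a point outside all of them. If $\Pi$ is the product of the corresponding binomials, the finitely generated ring $\Z[t_1^{\pm1},\dots,t_6^{\pm1},\Pi^{-1}]/(\Delta_\LL)$ is therefore nonzero. Its quotient by a maximal ideal is a finite field over which $\Delta_\LL$ has a generic zero.
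\end{proof}

\subsection{}\label{sub:family}
Fix integers $k,m\ge2$, and a set $T\subseteq\{1,\dots,k\}^2$ containing the diagonal. Put $\xi=e^{2\pi\ii/m}$. Let $\zeta=(\zeta_{ab})_{(a,b)\in T}$ be distinct points of the unit circle, none a power of $\xi$. Choose $\rho>0$ small, and then $\eta>0$ much smaller. The arrangement $\A_\zeta$ consists of $H_\infty$ and the planes
\begin{align*}
U_a&=H\big(0,\,1+(a+\tfrac12)\eta\big),\qquad V_a=H\big(0,\,-1-(a+\tfrac12)\eta\big)&&(0\le a\le k),\\
D_j&=H(\xi^j,\,-\rho),\qquad E_j=H\big((1+\tfrac\rho2)\xi^j,\,0\big)&&(1\le j\le m),\\
C_{ab}&=H\big((1+\tfrac{a+b}2\eta)\zeta_{ab},\ \tfrac{a-b}2\eta\big)&&((a,b)\in T).
\end{align*}
It has $n=2k+2m+3+|T|$ planes. By \eqref{eq:lk}, the pairs with linking number $-1$ are exactly the following:
\begin{itemize}
\item any two of the planes $U_0,\dots,U_k,V_0,\dots,V_k$;
\item $C_{ab}$ with $U_{a'}$ for $a'\ge a$, and with $V_{b'}$ for $b'\ge b$;
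\item $D_j$ with every $U_a$, and with $E_j$.
\end{itemize}
In particular, the linking matrix $\Lambda$, and so the cohomology ring, does not depend on $\zeta$.

\begin{lem}\label{lem:family}
The matrix $\Lambda$ is prime, and $|\Sym(\Lambda)|\le n^{2k+2m+3}$.
\end{lem}

\begin{proof}
Say that a plane {\em distinguishes} two others if its linking numbers with them differ. Suppose there is a split, and let $Z$ be the side not containing $H_\infty$. Since all linking numbers of $H_\infty$ are $+1$, a plane that distinguishes two members of $Z$ belongs to $Z$.

If $D_j\in Z$, then $E_j\in Z$, as $E_j$ distinguishes $D_j$ from every other plane. Suppose $E_j\in Z$ and $D_j\notin Z$. Then all other members of $Z$ are among the $U_a$, while $D_{j'}$, $j'\ne j$, distinguishes them from $E_j$. This is impossible. So if $Z$ contains one of $D_j,E_j$, it contains both. It then contains all the $U_a$, which distinguish these two. Next it contains all the $V_b$, $C_{ab}$ and $D_{j'}$, which distinguish $U_k$ from $E_j$, and finally all the $E_{j'}$. This leaves only $H_\infty$ on the other side, a contradiction.

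Thus $Z$ contains no $D_j$ or $E_j$. Testing with $D_1$, and then with $U_0$, shows that $Z$ consists only of $U$'s, only of $V$'s, or only of $C$'s. But two $U$'s, or two $V$'s, are distinguished by some $C_{aa}$, and two $C$'s are distinguished by some $U_a$ or $V_b$. So $\Lambda$ is prime.

Let $S$ be the set of the $2k+2m+3$ planes other than the $C_{ab}$. If $\sigma\in\Sym(\Lambda)$ fixes $S$ pointwise, then $C_{ab}$ and $\sigma(C_{ab})$ have the same linking numbers with $S$, up to a common sign. That sign is $+1$ because $H_\infty\in S$. Hence $\sigma$ is the identity, and the bound follows.
\end{proof}

\begin{lem}\label{lem:arcs}
For $j\ne j'$ and $(a,b)\ne(a',b')$, the subarrangement
\[
(U_0,-V_k;\ D_j,D_{j'};\ -C_{ab},-C_{a'b'})
\]
is octahedral. It is essential if and only if $\xi^j$ and $\xi^{j'}$ separate $\zeta_{ab}$ from $\zeta_{a'b'}$ on the unit circle.
\end{lem}

\begin{proof}
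The first claim is read off from the list above. Lemma~\ref{lem:degree}(\ref{it:wind}) applies, and the vertices of the quadrilateral are positive multiples of $\xi^j,-\zeta_{ab},\xi^{j'},-\zeta_{a'b'}$. Its first two sides avoid the ray through $\zeta_{ab}$. They are therefore homotopic in $\C^*$ to the circular arc from $\xi^j$ to $\xi^{j'}$ that misses $\zeta_{ab}$. In the same way, the last two sides are homotopic to the arc back that misses $\zeta_{a'b'}$. The winding number is nonzero exactly when these are different arcs.
\end{proof}

\subsection{}\label{sub:samering}
It remains to count homotopy types in this family.

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
For large $n$, take $k=\lceil\sqrt n\rceil$, $m=\lfloor n/\log n\rfloor$, and $|T|=n-2k-2m-3$. Let $\F$ be as in Lemma~\ref{lem:field}, and $N=|\F^*|$. Consider the functions
\[
\Phi_\zeta(\chi)=\dim H_1(X(\A_\zeta);\F_\chi),\qquad\chi\in\Hom(\Z^n,\F^*).
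\]
The powers of $\xi$ cut the circle into $m$ arcs. By Lemmas~\ref{lem:field} and~\ref{lem:arcs}, $\Phi_\zeta$ determines which of the $\zeta_{ab}$ share an arc. So there are at least $m^{|T|}/m!$ different functions $\Phi_\zeta$.

A homotopy equivalence $X(\A_\zeta)\to X(\A_{\zeta'})$ induces an element $\gamma\in\GL_n(\Z)$ that preserves $R(\Lambda)$ and satisfies $\Phi_{\zeta'}(\chi)=\Phi_\zeta(\chi\circ\gamma)$. The right side depends only on $\gamma$ modulo $N$. By Proposition~\ref{prop:few}(\ref{it:fewb}) and Lemma~\ref{lem:family}, the number of homotopy types in the family is at least
\[
\frac{m^{|T|}}{m!\,(18N^2)^n\,n^{2k+2m+3}}\ge\Big(\frac n{\log n}\Big)^ne^{-O(n)}.\qedhere
\]
\end{proof}


\section{Homotopy Equivalent Arrangements of $n\ge16$ Planes}
\label{sec:sixteen}

We now construct the pairs of Theorem~\ref{thm:sixteen}. Each arrangement contains two clusters of planes, and the degree gives each cluster a direction. Reversing one cluster changes the equivalence class, but not the homotopy type.

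\subsection{}
Fix $n\ge16$, and a sufficiently small $\eta>0$. Let $\CC$ consist of the seven planes
\begin{gather*}
H(0,0),\qquad H(5,4),\quad H(5+\eta,4),\qquad H(-5,4),\\
H(5\ii,-4),\quad H(5\ii,-4+\eta),\qquad H(-5\ii,-4).
\end{gather*}
This is Example~\ref{ex:model}, with $H_\infty$ removed and two planes doubled. Call $H(0,0)$ the {\em center} of $\CC$, and the doubled planes its two {\em close pairs}. The triple product of a close pair with any third plane is $+1$ for the first pair and $-1$ for the second. A {\em core} is obtained from $\CC$ by deleting one member of each close pair.

The linear maps $g(z,w)=(100nw,z)$ and $\kappa(z,w)=(\bar z,\bar w)$ preserve orientation. Put
\begin{gather*}
\mathcal E=\{H(11,0),H(12,0),\dots,H(n-5,0),\ H(0,n)\},\\
\A=\CC\cup\mathcal E\cup g\CC,\qquad\A'=\CC\cup\mathcal E\cup\kappa g\CC.
\end{gather*}
The function $\nu=|z|/|w|$ is less than $10$ on the planes of $\CC$. It has the constant values $11,\dots,n-5,n$ on the planes of $\mathcal E$, and exceeds $10n$ on the planes of $g\CC$ and $\kappa g\CC$. So $\A$ and $\A'$ are arrangements of $n$ planes. We call $\CC$, $g\CC$ and $\kappa g\CC$ {\em clusters}, and transfer the above terms to all of them.

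Theorem~\ref{thm:sixteen} follows from the next two propositions. The first is an instance of flipping along an annulus, the classical source of homotopy equivalences between link complements; see \cite{J}.

\begin{prop}
The spaces $X(\A)$ and $X(\A')$ are homotopy equivalent.
\end{prop}

\begin{proof}
In $Y=\SP^3\setminus L(\A)\simeq X(\A)$, consider the subsets
\[
Y_0=\{\nu\le n-\tfrac{11}2\},\qquad\Sigma=\{\nu=n-1\},\qquad Y_1=\{\nu\ge n+1\}.
\]
Use the coordinates $(\arg z,\arg w)$ on the level tori of $\nu$. The region between $Y_0$ and $\Sigma$ is a thickened torus minus one level curve of class $(1,1)$. It deformation retracts onto its two boundary tori together with a vertical annulus of that class. The same holds between $\Sigma$ and $Y_1$, with the class $(1,-1)$. So $Y$ is homotopy equivalent to $Y_0\sqcup\Sigma\sqcup Y_1$ with two cylinders attached. One joins loops of class $(1,1)$ in $\partial Y_0$ and $\Sigma$. The other joins loops of class $(1,-1)$ in $\Sigma$ and $\partial Y_1$.

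The same description holds for $\A'$, with $\kappa Y_1$ in place of $Y_1$. Map the first model to the second by the identity on $Y_0$, by the exchange of the two coordinates on $\Sigma$, and by $\kappa$ on $Y_1$. These homeomorphisms preserve the classes of both attaching loops of the first cylinder, and reverse those of both attaching loops of the second. Hence they extend to a homotopy equivalence.
\end{proof}

\begin{prop}
The arrangements $\A$ and $\A'$ are not equivalent.
\end{prop}

\begin{proof}
We first find the essential subarrangements of $\A$ and $\A'$. By Lemma~\ref{lem:degree}(\ref{it:sep}), applied to the levels of $\nu$ lying between the two clusters, an essential subarrangement has at least five planes in one cluster. It cannot contain a close pair, by the same lemma applied to a thin cone around that pair. So it consists of a core and one plane outside the cluster of that core.

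Conversely, each such set is essential. For the cluster $\CC$, the maps $(z,w)\mapsto(z,tw)$ move the outside plane to $H_\infty$ without crossing $\CC$, and we arrive at a small perturbation of Example~\ref{ex:model}. For the other clusters, first apply $g^{-1}$ or $(\kappa g)^{-1}$.

The argument of the first paragraph also shows that an essential subarrangement of the mirror image of $\A'$ would be the mirror image of one of these sets. By \S\ref{sub:oct}, that is impossible. So $\A$ is not rigidly isotopic to the mirror image of $\A'$.

Now suppose there is a rigid isotopy from $\A$ to $\A'$. The cores are the $5$-element sets that lie in at least three essential subarrangements. The clusters are the unions of overlapping cores, and the close pairs are the pairs in a cluster that lie in no core. So the isotopy preserves cores, clusters, and close pairs of each sign.

Order each essential subarrangement as follows: the center and the outside plane; the member of the positive close pair and its opposite; the member of the negative close pair and its opposite. The isotopy preserves these orderings. An orientation of the center determines the other five orientations, and exactly one choice gives degree $+1$. By the deformation in the second paragraph, this {\em preferred orientation} of the center depends only on the cluster. The isotopy must therefore preserve the linking number of the two centers, taken with their preferred orientations.

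If $O$ is the center of $\CC$ with its preferred orientation, the corresponding oriented centers of $g\CC$ and $\kappa g\CC$ are $gO$ and $\kappa gO$. But $gO=\pm H_\infty$, and $\kappa$ reverses the orientation of this plane. So the linking number in question has opposite signs for $\A$ and $\A'$, a contradiction.
\end{proof}


\section{Arrangements with Isotopic Links}
\label{sec:links}

This last section proves Theorem~\ref{thm:links}. We design a linking matrix whose every realization gives rise, continuously, to a family of coplanar lines. Forcing lines into a plane, and marking points of that plane by further lines, is a device that Cardinal \cite{C}, following an idea of Hoffmann, used for lines that are allowed to meet. Our lines must be skew, so we replace each incidence by a cluster of nearby lines, in the spirit of the perturbation arguments of \cite{Mn, JMSW}.

\subsection{}\label{sub:chi}
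The {\em chirotope} of a sequence of vectors spanning $\R^3$ is the list of signs of its $3\times3$ determinants. The sequence is {\em uniform} if none of them vanishes. A uniform sequence in any $3$-dimensional space has a {\em normalization}, obtained by writing it in the basis formed by its first three terms. We use the following result.

\begin{thm}[Mn\"ev \cite{Mn}; see also \cite{JMSW}]\label{thm:mnev}
There are uniform sequences $y_1,\dots,y_m$ and $y_1',\dots,y_m'$ in $\R^3$ with the same chirotope, whose normalizations are not joined by a path of uniform sequences.
\end{thm}

We also use {\em lexicographic extensions}. Suppose two sequences have the same chirotope, and adjoin to each a vector $\pm v_0\pm\theta v_1\pm\theta^2v_2\pm\cdots$, formed from corresponding terms with the same signs. For small $\theta>0$, the extended sequences again have the same chirotope, since each new determinant has the sign of its lowest nonzero term. If the $v_i$ span $\R^3$, the new vector lies in no plane spanned by two old ones.

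\subsection{}
Write $\R^4=\R^3\times\R=\{(v,t)\}$. In suitable coordinates, Pl\"ucker vectors are the nonzero pairs $(x,P)\in\R^3\times\R^3$ with $x\cdot P=0$, and
\[
\ip{(x,P)}{(x',P')}=x\cdot P'+x'\cdot P.
\]
If $x\ne0$, we can write $P=x\times h$. The plane is then the graph $\{x\cdot v=0,\ t=h\cdot v\}$, oriented by means of $x$. The linking number of two such planes is
\begin{equation}\label{eq:height}
l_{ij}=\sgn\big((x_i\times x_j)\cdot(h_j-h_i)\big).
\end{equation}
The {\em diagram} of an arrangement of such planes is the family of lines $x_i^\perp$ in $\RP^2$, together with the order of the heights over each crossing. It is {\em generic} if the sequence $(x_i)$ is uniform.

\begin{lem}\label{lem:isotopy}
Let $(x_i)$ and $(x_i')$ be sequences of pairwise non-parallel vectors spanning $\R^3$, with the same chirotope.
\begin{enumerate}
\item\label{it:phi}
There is an orientation-preserving, piecewise linear homeomorphism $\phi$ of $\R^3$, commuting with scalars, such that $\sgn(x_i'\cdot\phi(v))=\sgn(x_i\cdot v)$ for all $i$ and $v$.
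\item\label{it:iso}
If arrangements with Pl\"ucker vectors $(x_i,P_i)$ and $(x_i',P_i')$ have the same linking matrix, then their diagrams are isomorphic, and they are ambient isotopic as labeled, oriented links in $\RP^3$.
\end{enumerate}
\end{lem}

\begin{proof}
The chirotope determines which sign vectors $(\sgn(x_i\cdot v))_i$ occur; see \cite[Ch.~3]{OM}. So the cones cut out by the planes $x_i^\perp$ correspond to those cut out by the planes $x_i'^\perp$. Choose a vector in the relative interior of each cone, symmetrically about the origin. Match corresponding vectors, and extend linearly over the barycentric subdivision. The resulting map $\phi$ preserves orientation, because corresponding bases have determinants of the same sign.

The map $\phi$ sends the ray through $x_i\times x_j$ to the ray through $x_i'\times x_j'$. By \eqref{eq:height}, it is an isomorphism of diagrams. Every homeomorphism of $\RP^2$ is isotopic to the identity. Lifting such an isotopy shows that $\phi\times\mathrm{id}$ induces a homeomorphism of $\RP^3$ isotopic to the identity. It carries the $i$-th plane to the graph of $v\mapsto h_i\cdot\phi^{-1}(v)$ over $x_i'^\perp$. Interpolate linearly between this function and $v\mapsto h_i'\cdot v$. Over each crossing, the heights are in the same order at both ends, so the components stay disjoint.
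\end{proof}

\subsection{}\label{sub:construct}
Let $(y_j)$ and $(y_j')$ be as in Theorem~\ref{thm:mnev}. We construct two labeled, oriented arrangements, $\A_0$ and $\A_0'$. Their indices $k=1,2,\dots$ run first through blocks $B_1,\dots,B_m$, in this order, and then through a set of {\em witnesses}.
\begin{itemize}
\item The block $B_1$ is $\{1\}$.
\item The block $B_2$ has four elements, one for each pair of signs $(\e_k,\sigma_k)$.
\item For $j\ge3$, the block $B_j$ has eight elements, one for each triple of signs $(\e_k,\sigma_k,\tau_k)$.
\item There is one witness for each choice of $a<b<c\le m$ and of signs $\delta_a,\delta_b,\delta_c$.
\end{itemize}

For each witness $k$ in turn, let $x_k=\delta_ay_a-\theta\delta_by_b+\theta^2\delta_cy_c$ be a lexicographic extension of the $y_j$ and the previous witness vectors. The $y_j$ and the witness vectors then form a uniform sequence. The vector $P_k$ defined by $\delta_ay_a\cdot P_k=\theta-\theta^2$ and $\delta_by_b\cdot P_k=\delta_cy_c\cdot P_k=1$ is orthogonal to $x_k$. Next, take $\eta>0$ very small. Put $x_1=y_1$, and
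\[
x_k=y_j+s_ky_1,\qquad s_k=-\e_k\sigma_kk\eta\qquad(k\in B_j,\ j\ge2).
\]
Define the $x_k'$ from the $y_j'$ by the same formulas.

The $x_k$ are pairwise non-parallel, and the $x_k$ and $y_j$ together have the same chirotope as their primed counterparts. Indeed, a determinant of vectors close to three different terms of the uniform sequence has the sign of the unperturbed one. All other determinants have the form
\[
\det(y_j+sy_1,\ y_j+s'y_1,\ y+s''y_1)=(s'-s)\det(y_j,y_1,y),
\]
with $y$ a term of that sequence.

We now choose vectors $P_k\perp x_k$ for the indices in the blocks. For $k\in B_j$ with $j\ge2$, we require $y_1\cdot P_k=\sigma_k$. If $j\ge3$, we also require $y_2\cdot P_k=\tau_k$. Then perturb every $P_k$ slightly within $x_k^\perp$, so that $x_i\cdot P_k\ne0$ for all $i\ne k$. Put $P_k'=\phi(P_k)$, with $\phi$ as in Lemma~\ref{lem:isotopy}(\ref{it:phi}).

Let $\A_0$ and $\A_0'$ have Pl\"ucker vectors $p_k=(x_k,t_kP_k)$ and $p_k'=(x_k',t_kP_k')$, where $0<t_1\ll t_2\ll\cdots$. They have the same linking matrix, namely $l_{ik}=\sgn(x_i\cdot P_k)$ for $i<k$. It has three properties.
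\begin{itemize}
\item[(i)] If $k\in B_j$ and $j\ge2$, then $l_{1k}=\sigma_k$. If also $j\ge3$, then $l_{ik}=\tau_k$ for all $i\in B_2$.
\item[(ii)] If $i<k$ lie in one block, then $l_{ik}=\e_k$. Indeed, $x_i\cdot P_k=(s_i-s_k)\,y_1\cdot P_k$, and $|s_i|<|s_k|$.
\item[(iii)] A witness has linking numbers $\delta_a$, $\delta_b$, $\delta_c$ with all members of $B_a$, $B_b$, $B_c$, respectively.
\end{itemize}

\begin{prop}\label{prop:labeled}
No rigid isotopy from $\A_0$ to $\A_0'$ preserves the labels.
\end{prop}

\begin{proof}
Let $(q_k)$ be any Pl\"ucker vectors with the above linking matrix. We construct null vectors $\hat y_1,\dots,\hat y_m$, depending continuously on $(q_k)$, such that $\hat y_j$ is a positive combination of the $q_k$ with $k\in B_j$. The basic step is {\em elimination}: if $\ip uf>0>\ip vf$, then $\ip ufv-\ip vfu$ is a positive combination of $u$ and $v$ that is orthogonal to $f$.

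Put $\hat y_1=q_1$. For each sign $\e$, there are two indices $k\in B_2$ with $\e_k=\e$. By (i), elimination turns their vectors into a vector $u_\e$ orthogonal to $\hat y_1$. By (ii), $\ip{u_\e}{u_\e}$ has sign $\e$. So the quadratic form has exactly one zero on the segment from $u_+$ to $u_-$, and this zero is simple. Call it $\hat y_2$.

For $k\in B_j$ with $j\ge3$, the products of $q_k$ with $\hat y_1$ and $\hat y_2$ have signs $\sigma_k$ and $\tau_k$, by (i). For each pair $(\e,\tau)$, eliminate against $\hat y_1$. Then, for each $\e$, eliminate against $\hat y_2$. This gives two vectors $u_\pm$, orthogonal to both $\hat y_1$ and $\hat y_2$, whose squares have opposite signs by (ii). Let $\hat y_j$ be the null vector on the segment between them.

By (iii), the products of $\hat y_a,\hat y_b,\hat y_c$ with the witnesses take all eight sign patterns. Hence any three of the $\hat y_j$ are linearly independent. Regard them as lines in $\RP^3$. The lines $\hat y_1$ and $\hat y_2$ meet in a point $o$ and span a plane $\Pi$. Each other $\hat y_j$ meets both of them, so it lies in $\Pi$ or passes through $o$. It cannot do both, as it would then be a linear combination of $\hat y_1$ and $\hat y_2$. Both alternatives are closed conditions, so neither can change into the other along a path of tuples $(q_k)$.

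For $q_k=p_k$, the $x$-component of $\hat y_j$ is a positive multiple of a vector very close to $y_j$. The projections of $\hat y_1,\hat y_2,\hat y_j$ to $\RP^2$ are thus three lines with no common point. So all the $\hat y_j$ lie in $\Pi$. The Pl\"ucker vectors of the lines in $\Pi$ form a $3$-dimensional space, which the $x$-component maps isomorphically onto $\R^3$. Hence the normalizations of $(\hat y_j)$ and $(y_j)$ are joined by a path of uniform sequences. The same holds for $q_k=p_k'$ and $(y_j')$.

Suppose now that a label-preserving rigid isotopy exists. It lifts to a path of tuples $(q_k)$ from $(p_k)$ to $(\pm p_k')$. The signs are all equal, since the linking matrices agree. Along the path, $(\hat y_j)$ remains a uniform sequence in a $3$-dimensional space, and its normalization varies continuously. Negating all the $q_k$ negates all the $\hat y_j$, and leaves the normalization unchanged. We obtain a path that contradicts Theorem~\ref{thm:mnev}.
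\end{proof}

\subsection{}
To dispense with the labels, we record them by cabling. Call two planes {\em twins of sign $\e$} if their triple product with every third plane is $\e$. A plane cannot have twins of both signs, since it would form a triple with them whose product has both signs.

\begin{proof}[Proof of Theorem~\ref{thm:links}(\ref{it:diagram})]
For each index $i$ of $\A_0$, choose a sign $\varepsilon_i$ such that plane $i$ has no twin of that sign. For large $n$, write $n=\sum n_i$ with distinct integers $n_i\ge2$. We replace plane $i$, in both $\A_0$ and $\A_0'$, by a {\em cable} of $n_i$ nearby planes with mutual linking numbers $\varepsilon_i$. Explicitly, add the copies one at a time, using
\[
x=x_i+\theta y_1+\theta^2y_2+\theta^3y_3,\qquad h=h_i+\varepsilon_i\theta\,x_i\times x,
\]
and the same formulas with primes, each $\theta$ being much smaller than the previous one. By \eqref{eq:height}, a new copy has linking number $\varepsilon_i$ with plane $i$, and it links all other existing planes as plane $i$ does. At the end, delete the original planes.

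The resulting arrangements $\A$ and $\A'$ have the same linking matrix. By \S\ref{sub:chi}, their $x$-vectors, together with $y_1$ and $y_1'$ respectively, form uniform sequences with the same chirotope. By Lemma~\ref{lem:isotopy}, they are ambient isotopic in $\RP^3$ and have isomorphic generic diagrams. Taking $y_1^\perp$ and $y_1'^\perp$ as lines at infinity, the diagrams are also isomorphic as affine diagrams.

Two planes of cable $i$ are twins of sign $\varepsilon_i$. Planes from different cables $i$ and $j$ are not twins. Indeed, their triple product with another plane of cable $i$ is $\varepsilon_i$, whereas their triple product with some plane of a third cable is $-\varepsilon_i$. Since the $n_i$ are distinct, an equivalence between $\A$ and $\A'$ sends cable $i$ to cable $i$. It cannot involve a reflection, which would change the signs of twins. Following one plane from each cable, we get a label-preserving rigid isotopy between small perturbations of $\A_0$ and $\A_0'$. This contradicts Proposition~\ref{prop:labeled}.
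\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}(\ref{it:many})]
Suppose that part (\ref{it:diagram}) holds for all sizes at least $n_0$. For large $n$, put $d=\lfloor n/n_0\rfloor$, and write $n=n_1+\cdots+n_d$ with $n_0\le n_i<2n_0$. By Lemma~\ref{lem:family}, with $m=2$ and $k=\lceil\sqrt d\rceil$, there is an arrangement $\{H_1,\dots,H_d\}$ whose linking matrix $\Lambda$ is prime and has $|\Sym(\Lambda)|=2^{o(d)}$.

For each $i$, take the pair $\B_i,\B_i'$ of arrangements of $n_i+1$ planes constructed in part (\ref{it:diagram}). Move the first oriented plane of each to $H_\infty$ by an element of $\GL_4^+(\R)$. Choose one member of the pair. Shrink its other $n_i$ planes towards $\{z=0\}$ by $(z,w)\mapsto(tz,w)$, and carry them near $H_i$ by a fixed element of $\GL_4^+(\R)$. Replace $H_i$ by this {\em block}. The choices give $2^d$ arrangements of $n$ planes. The $i$-th block, together with any plane outside it, is rigidly isotopic to the chosen arrangement $\B_i$ or $\B_i'$.

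The links $L(\B_i)$ and $L(\B_i')$ are isotopic as labeled, oriented links. So the two patterns in the solid torus complementary to the first component differ by a homeomorphism that is the identity on the boundary. The $2^d$ links are satellites of one link with these patterns. Hence they are all isotopic.

In any of the $2^d$ arrangements, each block is a side of a split. Conversely, every split has a side contained in a block. Otherwise, each side would meet at least two blocks. As $d\ge4$, we could then pick one plane from each block, with at least two on each side, and obtain a split of $\Lambda$. So, for large $n$, the blocks are the maximal sides of splits having fewer than $2n_0$ elements.

An equivalence between two of our arrangements therefore permutes the blocks, by an element of $\Sym(\Lambda)$. Since $\B_i$ and $\B_i'$ are inequivalent, this permutation and the choices made in the first arrangement determine the choices made in the second. Thus there are at least $2^d/|\Sym(\Lambda)|=2^{d-o(d)}$ equivalence classes.
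\end{proof}


\end{document}
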